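\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\du}{\mathrm{d}}
\newcommand{\Le}{\mathscr{L}}
\newcommand{\So}{\mathscr{W}}
\newcommand{\Be}{\mathscr{B}}
\newcommand{\Pb}{\mathscr{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ind}{ind}

\title[Boundary conditions of arbitrary real index]{Spectral data of Schr\"odinger operators with boundary conditions of arbitrary real index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34A55, 34B07, 34B24, 34B30, 34L20, 34L40}
\keywords{Darboux transformation, Bessel operator, boundary conditions dependent on the eigenvalue parameter, distributional potentials, inverse problems}

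\begin{document}
\begin{abstract}
We assign a real index to an endpoint that carries an inverse square singularity, a rational Herglotz--Nevanlinna boundary condition, or both. For every pair of real indices, and for potentials of class $\So_2^{s-1}$ with $0\le s\le1$, $s\ne1/2$, we characterize the eigenvalues and norming constants by their asymptotics alone. Such a characterization was known for integer indices. Perturbed Bessel operators with any real angular momentum $\ell\ge-1/2$ are a special case. We also find all solutions of the Hochstadt--Lieberman problem in this setting and the exact condition for uniqueness.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the inverse spectral problem for the equation
\begin{equation}\label{eq:SL}
 -y''+Vy=\lambda y,\qquad 0<x<\pi.
\end{equation}
If the real potential $V$ is summable, one can impose the boundary conditions $y'(0)/y(0)=-f(\lambda)$ and $y'(\pi)/y(\pi)=F(\lambda)$, where
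\begin{equation}\label{eq:f}
 f(\lambda)=h_0\lambda+h+\sum_{k=1}^d\frac{\delta_k}{h_k-\lambda},\qquad h_0\ge0,\quad\delta_k>0,\quad h_1<\dots<h_d,
\end{equation}
is a rational Herglotz--Nevanlinna function and $F$ is another one. The symbol $f=\infty$ stands for the Dirichlet condition. Put $\ind f:=2d+1$ if $h_0>0$, $\ind f:=2d$ if $h_0=0$, and $\ind\infty:=-1$. Guliyev \cite[Theorems 4.2 and 4.7]{G17} proved that two sequences are the eigenvalues and norming constants of such a problem with $V\in\Le_2(0,\pi)$, $\ind f=M$ and $\ind F=N$ if and only if
\begin{equation}\label{eq:order}
 \lambda_0<\lambda_1<\lambda_2<\dots,\qquad\gamma_n>0,
\end{equation}
and, with $s=1$, $L:=(M+N)/2$ and some real $c$,
\begin{equation}\label{eq:asym}
 \sqrt{\lambda_n}=n-L+\frac cn+\ell_2(n^{-s}),\qquad
 \gamma_n=\frac\pi2(n-L)^{2M}\bigl(1+\ell_2(n^{-s})\bigr).
\end{equation}
His proof uses Darboux transformations, which change the indices by one, to pass to constant boundary conditions. For one eigenparameter dependent condition this had been done by Binding, Browne and Watson \cite{BBW02}.

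The result has since been extended in two directions. For integers $M,N\ge-1$ it was proved for distributional potentials, by Guliyev \cite{G19} when $s=0$ and by Bondarenko \cite{B25} when $0<s<1/2$; for constant boundary conditions see \cite{HM06}, \cite{SS10}. For $s=1$, Guliyev \cite{G23} extended it to all integers $M,N$ by giving the singularity $\ell(\ell+1)/x^2$, $\ell\in\mathbb N$, the index $-\ell-1$. Earlier descriptions of the spectral data or isospectral sets of Bessel operators \cite{AHM07}, \cite{C93}, \cite{GR88}, \cite{S07} also assume that $\ell$ is an integer. For real $\ell\ge-1/2$ there are eigenvalue asymptotics and uniqueness theorems \cite{C97}, \cite{ET13}, \cite{KST10}, \cite{ZS94}, but we know of no explicit description of the set of spectral data. Darboux transformations alone cannot give one, since they never lead from a noninteger $\ell$ to a regular problem.

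Conditions \eqref{eq:order}--\eqref{eq:asym} make sense for all real $M$ and $N$. Our main result, Theorem~\ref{thm:main}, is that they characterize the spectral data \emph{for all real $M,N$ and all $s\in[0,1]\setminus\{1/2\}$}. It contains the theorems of \cite{B25}, \cite{G17}, \cite{G19} and \cite{G23} quoted above. An index $M\le-1/2$ means that $V-M(M+1)/x^2\in\So_2^{s-1}$ near the endpoint, so all Bessel singularities are covered, at both ends at once. An index $M>-1/2$ means a boundary condition with a function \eqref{eq:f} at a limit circle endpoint, whose singularity is described in Definition~\ref{def:index}. This endpoint is regular when $M$ is an integer.

We use Darboux transformations, as in \cite{G17} and \cite{G23}, but we drive the indices towards $-\infty$ and solve the resulting singular problem directly. For this we linearize at the P\"oschl--Teller potential. The coordinates, and the biorthogonality of products of solutions, follow P\"oschel and Trubowitz \cite{PT87}, as does the plan of first matching the high spectral data and then correcting finitely many terms. The argument needs only rough estimates, which do not distinguish integer indices from the others.

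Section~\ref{sec:pre} defines the index and the spectral data, and Section~\ref{sec:tr} the transformations. Section~\ref{sec:PT} treats the case $M,N\le-3/2$. In Section~\ref{sec:app} we derive the asymptotics, prove the main theorem, and apply it to symmetric problems and to the Hochstadt--Lieberman problem. The last application answers a question from \cite{G17}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We fix $s\in[0,1]$, $s\ne1/2$. We write $\So_p^t$ for Sobolev spaces, $\|\cdot\|$ for the $\Le_2$ norm, and $\So_2^{s-1}:=\{\sigma':\sigma\in\So_2^s\}$. The symbol $\ell_2(n^{-s})$ denotes a sequence $x_n$, defined for large $n$, with $\sum|n^sx_n|^2<\infty$. A dot means differentiation in $\lambda$.

Following \cite{G17}, we write $f=f_\uparrow/f_\downarrow$, where $f_\downarrow(\lambda):=\prod_k(h_k-\lambda)$ if $h_0=0$ and $f_\downarrow(\lambda):=h_0^{-1}\prod_k(h_k-\lambda)$ if $h_0>0$. For $f=\infty$ we put $f_\uparrow:=-1$ and $f_\downarrow:=0$. The expression $\dot ff_\downarrow^2$ stands for the polynomial $\dot f_\uparrow f_\downarrow-f_\uparrow\dot f_\downarrow$, which is nonnegative on $\mathbb R$.

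A \emph{potential} is a real distribution on $(0,\pi)$ that belongs to $\So_2^{s-1}$ on compact subintervals. If $V=\sigma'$, a solution of \eqref{eq:SL} is a function $y$ such that $y$ and $y^{[1]}:=y'-\sigma y$ are locally absolutely continuous and $(y^{[1]})'=-\sigma y'-\lambda y$; see \cite{SS99}. For solutions $y,z$ with parameters $\lambda,\mu$, the Wronskian $W(y,z):=yz'-y'z$ satisfies $W(y,z)'=(\lambda-\mu)yz$. On bounded intervals we have
\begin{equation}\label{eq:emb}
 \So_1^1\subset\So_2^t\quad(t<1/2),\qquad \So_2^{1/4}\subset\Le_4.
\end{equation}

Let $v$ be a positive solution with $\lambda=\mu$. The Riccati equation and \eqref{eq:emb} show that $v'/v\in\So_2^s$ locally, so $V-2(\log v)''$ is again a potential. The Darboux transformation $D_vy:=W(v,y)/v$ takes solutions of \eqref{eq:SL} to solutions for this potential, and $1/v$ is such a solution with $\lambda=\mu$. For solutions $y,z$ with the same $\lambda$,
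\begin{equation}\label{eq:D}
 D_{1/v}D_vy=(\mu-\lambda)y,\qquad W(D_vy,D_vz)=(\lambda-\mu)W(y,z).
\end{equation}
Finally, if $y,z$ are positive solutions with parameters $\mu,\widetilde\mu$, then the function $\delta:=z'/z-y'/y=W(y,z)/(yz)$ satisfies $\delta'=\mu-\widetilde\mu-2\delta y'/y-\delta^2$. Hence, near $0$,
\begin{equation}\label{eq:ric}
 \delta=O(x^{3/4})\ \text{ and }\ x^{3/4}y'/y\in\Le_2\quad\text{imply}\quad\delta'\in\Le_2.
\end{equation}

\subsection{Inverse square singularities}

For $\nu\ge0$ we write $V\in\Be_\nu$ if $V-(\nu^2-1/4)x^{-2}\in\So_2^{s-1}(0,\varepsilon)$ for some $\varepsilon>0$. With $c_\nu:=\sqrt\pi\,2^{-\nu-1/2}/\Gamma(\nu+1)$ we put
$$
 p_\nu:=c_\nu x^{1/2+\nu},\qquad u_\nu:=\frac{x^{1/2-\nu}}{2\nu c_\nu}\quad(\nu>0),\qquad u_0:=\frac{x^{1/2}}{c_0}\log\frac1x.
$$
Then $W(u_\nu,p_\nu)=1$, $p_{\nu+1}=xp_\nu/(2\nu+2)$ and $u_{\nu+1}p_\nu=1$. The sign $\sim$ refers to $x\to0$.

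\begin{lemma}\label{lem:bessel}
Let $V\in\Be_\nu$ and $\lambda=\mu\in\mathbb R$. There is a real solution $v\sim p_\nu$, and $V-2(\log v)''\in\Be_{\nu+1}$. Every real solution $u$ with $W(u,v)=1$ satisfies $u\sim u_\nu$ and $x^{3/4}u'/u\in\Le_2$ near $0$. If $\nu\ge1$, then also $V-2(\log u)''\in\Be_{\nu-1}$.
\end{lemma}
\begin{proof}
Let $a=1/2+\nu$, or let $\nu\ge1$ and $a=1/2-\nu$. Thus $|a|\ge1/2$, and $V-\mu=a(a-1)x^{-2}+\sigma'$ with $\sigma\in\So_2^s(0,\varepsilon)$. The function $x^a\exp\int_0^xw$ is a solution if $w'+2aw/x+w^2=\sigma'$. Put
$$
 Tg:=x^{-2a}\int_0^xt^{2a}g\,\du t\quad(a>0),\qquad Tg:=-x^{-2a}\int_x^\varepsilon t^{2a}g\,\du t\quad(a<0).
$$
Since $(Tg)'+2aTg/x=g$, it suffices to solve
\begin{equation}\label{eq:w}
 w=\sigma-2aT(\sigma/x)-T(w^2).
\end{equation}
By Hardy's inequalities, $g\mapsto T(g/x)$ and $g\mapsto Tg/x$ are bounded on $\Le_2$, uniformly in $\varepsilon$. The second map is also bounded on $\Le_1$, by Fubini's theorem, and $|Tg|\le\int|g|$. So for small $\varepsilon$ the contraction principle gives a real solution $w\in\Le_2$ of \eqref{eq:w}.

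The operator $T$ maps $\Le_p$ into $\So_p^1$ for $p=1,2$. For $g\in\So_2^1$ we have $(g-g(0))/x\in\Le_2$, and $T(1/x)\in\So_2^1$. Hence $g\mapsto T(g/x)$ is bounded on $\So_2^1$ and, by interpolation, on $\So_2^s$. If $s<1/2$, then \eqref{eq:emb} gives $w\in\So_2^s$. If $s>1/2$, it first gives $w\in\Le_4$, so that $T(w^2)\in\So_2^1$ and again $w\in\So_2^s$. Our solution therefore transforms $V$ into $a(a+1)x^{-2}$ plus an element of $\So_2^{s-1}$.

The choice $a=1/2+\nu$ yields $v$. The formula $u=v(C+\int_x^\varepsilon v^{-2})$ shows that $u\sim u_\nu$ and $u'/u-v'/v=-1/(uv)=O(1/x)$. If $\nu\ge1$, the choice $a=1/2-\nu$ proves the last claim for one solution $u$. For any other, the logarithmic derivative differs by $O(u_\nu^{-2})=O(x)$, and \eqref{eq:ric} applies.
\end{proof}

For complex $\lambda$ the equation
$$
 G(x)=1+(\mu-\lambda)\int_0^xv^{-2}(t)\int_0^tv^2(t')G(t')\,\du t'\,\du t
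$$
is solved by iteration. It gives a solution $vG\sim p_\nu$ that is entire in $\lambda$. This is the only solution that is $\sim p_\nu$, because all solutions independent of it behave like multiples of $u_\nu$.

\subsection{The index of an endpoint}

Suppose that $v$ is a real solution with $\lambda=\mu\in\mathbb R$, positive near $0$, and that $v^2$ and $v^{-2}$ are summable there. For any solution $y$, the functions $G=y/v$ and $H=W(v,y)$ satisfy $G'=v^{-2}H$ and $H'=(\mu-\lambda)v^2G$. So they have limits at $0$, which can be prescribed arbitrarily (cf.\ \cite{NZ92}). We call this pair of limits the \emph{$v$-data} of $y$.

\begin{definition}\label{def:index}
The left endpoint has \emph{index} $M\in\mathbb R$ in the following cases.

(i) $M\le-1/2$ and $V\in\Be_\nu$ with $\nu=-M-1/2$. We write $f=\infty$. The \emph{regular solution} is the solution $\varphi(x,\lambda)\sim p_\nu$.

(ii) $M=\ind f+1/2-\nu$, where $f$ is of the form \eqref{eq:f} and $0\le\nu<1$. We require a real solution $v$, for some $\mu\in\mathbb R$, such that $V-2(\log\theta)''\in\Be_\nu$, where
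\begin{align*}
 v&\sim1/u_\nu,&\theta&:=v\Bigl(1-h\int_0^xv^{-2}\Bigr)&&\text{if $\ind f$ is even},\\
 v&\sim u_\nu,&\theta&:=h_0+\int_0^xv^2&&\text{if $\ind f$ is odd}.
\end{align*}
The \emph{regular solution} $\varphi(x,\lambda)$ is the one with $v$-data $(f_\downarrow(\lambda),-f_\uparrow(\lambda))$.

In both cases the boundary condition says that $y$ is a multiple of $\varphi(\cdot,\lambda)$.
\end{definition}

Each real $M$ falls under exactly one case and determines $\nu$ and $\ind f$. In case (ii) the boundary condition reads $\lim_{x\to0}v^2(y'/y-v'/v)=-f(\lambda)$. The choice of $v$ does not matter:

\begin{lemma}\label{lem:gauge}
In case (ii), let $\widetilde v$ be a real solution with $\lambda=\widetilde\mu\in\mathbb R$ and $v$-data $(1,\tau)$. Then the pair $(\widetilde v,f+\tau)$ also satisfies Definition~\ref{def:index} and gives the same regular solution.
\end{lemma}
\begin{proof}
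The identity $vW(\widetilde v,y)=\widetilde vW(v,y)-yW(v,\widetilde v)$ shows that $v$-data $(G,H)$ correspond to $\widetilde v$-data $(G,H-\tau G)$. So $\varphi$ is unchanged. It remains to show that $\delta:=\widetilde\theta'/\widetilde\theta-\theta'/\theta$ satisfies $\delta'\in\Le_2$ near $0$. Put $\rho:=v^2$. The asymptotics of $v$ give $\rho^{\pm1}=O(1/x)$ and $\int_0^x\rho^{\pm1}=O(x^{3/4}\rho^{\pm1})$.

Let $\ind f$ be even. Then $\theta$ and $\widetilde\theta$ are solutions with the same $v$-data $(1,-h)$. Hence $W(\theta,\widetilde\theta)=(\mu-\widetilde\mu)\int_0^x\theta\widetilde\theta$ and $\delta=O(x^{3/4})$. The function $1/\theta\sim u_\nu$ is a solution for the potential $V-2(\log\theta)''\in\Be_\nu$, so $x^{3/4}\theta'/\theta\in\Le_2$ by Lemma~\ref{lem:bessel}. Now use \eqref{eq:ric}.

Let $\ind f$ be odd. Two Darboux transformations, first by $v$ and then by $\theta/v$, show that $v/\theta$ is a solution for the potential $V-2(\log\theta)''$. As $v/\theta\sim u_\nu/h_0$, Lemma~\ref{lem:bessel} gives $x^{3/4}\rho'/\rho\in\Le_2$. For $G:=\widetilde v/v$ we have $G'=O(1/\rho)$ and $G-1=O(x^{3/4}/\rho)$. Therefore $\widetilde v^2-v^2=O(x^{3/4})$ and $\widetilde\theta-\theta=O(x^{7/4})$. With $A:=\rho/\theta$ and $\widetilde A:=\rho G^2/\widetilde\theta$ we obtain $\delta=\widetilde A-A=O(x^{3/4})$ and
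$$
 \delta'=\delta\rho'/\rho+2\widetilde AG'/G-\delta(A+\widetilde A)\in\Le_2.\qedhere
$$
\end{proof}

\begin{remark}\label{rem:examples}
If $M\ge0$ is an integer, then $\nu=1/2$, $u_\nu=1$, and (ii) just says that $V\in\So_2^{s-1}$ near $0$. Indeed, for such a $V$ we have $\theta'/\theta\in\So_2^s$. Conversely, if (ii) holds, then $1/\theta$ (even case) or $v/\theta$ (odd case) is a solution for a potential in $\Be_{1/2}$ and is nonzero at $0$. In the even case this gives $\theta'/\theta\in\So_2^s$, and in the odd case $\theta'/\theta=\theta\,(v/\theta)^2\in\So_2^1$. So for integer indices we recover the problems of \cite{B25}, \cite{G17}, \cite{G19}, \cite{G23}, with the same normalization of $\varphi$.

For other $M>-1/2$ the function $\theta$ matters. Let $0<\nu<1$, let $C$ be real, and let $f$ have even index with $h=0$. Then (ii) holds for
$$
 V=\frac{(1-\nu)^2-1/4}{x^2}-2\bigl(\log(1+Cx^{2\nu})\bigr)'',\qquad v=\frac{1}{u_\nu(1+Cx^{2\nu})}.
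$$
If $C\ne0$, $\nu\le3/4$ and $\nu\ne1/2$, the second term of $V$ is not in $\Le_2$.
\end{remark}

\subsection{Spectral data}

The index $N$ of the right endpoint, the function $F$ and the regular solution $\psi$ are defined by the reflection $x\mapsto\pi-x$. We denote by $\Pb(M,N)$ the set of problems with indices $M$ and $N$, and identify a problem with the triple $(V,\varphi,\psi)$. Its eigenvalues are the zeros of the entire function $\chi:=W(\varphi,\psi)$. At an eigenvalue $\lambda_n$ we have $\psi=\beta_n\varphi$ with $\beta_n\ne0$, and the \emph{norming constant} is
$$
 \gamma_n:=\int_0^\pi\varphi^2(x,\lambda_n)\,\du x+(\dot ff_\downarrow^2)(\lambda_n)+\beta_n^{-2}(\dot FF_\downarrow^2)(\lambda_n).
$$

In both cases of Definition~\ref{def:index},
\begin{equation}\label{eq:lag}
 W\bigl(\varphi(\cdot,\mu),\varphi(\cdot,\lambda)\bigr)=(\mu-\lambda)\int_0^x\varphi(t,\mu)\varphi(t,\lambda)\,\du t+f_\uparrow(\mu)f_\downarrow(\lambda)-f_\downarrow(\mu)f_\uparrow(\lambda).
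\end{equation}
Take $\mu=\overline\lambda\notin\mathbb R$ here and in the analogous formula for $\psi$. The two Wronskians have imaginary parts of opposite signs, so all eigenvalues are real. Letting $\mu\to\lambda\in\mathbb R$ we get
\begin{equation}\label{eq:mono}
 W(\dot\varphi,\varphi)=\int_0^x\varphi^2+\dot ff_\downarrow^2>0,\qquad W(\psi,\dot\psi)=\int_x^\pi\psi^2+\dot FF_\downarrow^2>0.
\end{equation}
Since $\dot\chi=W(\dot\varphi,\psi)+W(\varphi,\dot\psi)$, it follows that
\begin{equation}\label{eq:cbg}
 \dot\chi(\lambda_n)=\beta_n\gamma_n.
\end{equation}
In particular, the zeros of $\chi$ are simple.

\subsection{The smallest eigenvalue}

\begin{lemma}\label{lem:pos}
Every problem has a smallest eigenvalue $\lambda_0$, and $\lambda_0$ is less than all poles of $f$ and $F$. For $\lambda\le\lambda_0$ the solutions $\varphi,\psi$ are positive on $(0,\pi)$, and $\chi(\lambda)<0$ for $\lambda<\lambda_0$.
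\end{lemma}
\begin{proof}
Fix $\mu$ below the poles, and $\varepsilon\in(0,\pi/2)$ such that $\varphi(\cdot,\mu)>0$ on $(0,\varepsilon]$ and $\psi(\cdot,\mu)>0$ on $[\pi-\varepsilon,\pi)$. Let $\lambda<\mu$. By \eqref{eq:lag}, the ratio $\varphi(\cdot,\lambda)/\varphi(\cdot,\mu)$ increases on $(0,\varepsilon]$ as long as it is positive. So $\varphi(\cdot,\lambda)>0$ there, and $\varphi^{[1]}/\varphi\ge-C$ at $\varepsilon$, with $C>0$ independent of $\lambda$. Likewise $\psi>0$ on $[\pi-\varepsilon,\pi)$, and $\psi^{[1]}/\psi\le C$ at $\pi-\varepsilon$.

Put $J:=[\varepsilon,\pi-\varepsilon]$. There is $\lambda_*<\mu$ such that, for $\lambda\le\lambda_*$ and all real nonzero $y\in\So_2^1(J)$,
$$
 \mathfrak t[y]:=\int_J(y'^2-2\sigma yy'-\lambda y^2)>2C\max_Jy^2.
$$
For a solution the integrand equals $(yy^{[1]})'$. If $\varphi$ had a zero in $J$, then $\varphi$ cut off at its first zero would violate this inequality. So $\varphi>0$ on $J$. Taking $y=\varphi$ we get $\varphi^{[1]}/\varphi>C$ at $\pi-\varepsilon$, whence $\chi<0$. Then $\varphi/\psi$ increases on $[\pi-\varepsilon,\pi)$. Thus $\varphi>0$ on $(0,\pi)$ for $\lambda\le\lambda_*$, and by symmetry $\psi>0$.

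Fix $x$. By \eqref{eq:mono}, both $\psi^{[1]}/\psi$ and $-\varphi^{[1]}/\varphi$ increase in $\lambda$ between their poles. Their sum is $\chi/(\varphi\psi)$, which is negative for $\lambda\le\lambda_*$. So if $\varphi\psi$ vanishes at some real $\lambda$, then $\chi$ vanishes at a smaller one. This does happen for some $x$. Otherwise we would have $\mathfrak t[y]=\int(D_\varphi y)^2\ge0$ for all test functions $y$ in $J$ and all real $\lambda$, which is false for large $\lambda$. This proves everything except the claim about the poles.

Let $f$ have poles, and let $\lambda_*<\lambda<\min\{\lambda_0,h_1\}$. Write $m[y]:=W(v,y)/(y/v)$. For small $x$, the inequality $\chi<0$ and the monotonicity above give
$$
 m[\varphi(\cdot,\lambda)]>m[\psi(\cdot,\lambda)]\ge m[\psi(\cdot,\lambda_*)].
$$
As $x\to0$, the left side tends to $-f(\lambda)$. The right side stays bounded below, because the $v$-data $(G,H)$ of a positive solution satisfy either $G>0$ or $G=0<H$. So $f$ is bounded above on this interval of $\lambda$, which forces $\lambda_0<h_1$. The same argument applies to $F$.
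\end{proof}

\section{Transformations}\label{sec:tr}

\subsection{Transformation of an endpoint}

We need the case $\tau=0$ of \cite[Lemma 3.1]{G17}. Let $f\not\equiv0$ be of the form \eqref{eq:f}, let $\mu$ be below its poles, and let $f(\mu)\le0$. Then $g:=(\mu-\lambda)/f$ is of the form \eqref{eq:f}, and
\begin{equation}\label{eq:Theta}
\begin{aligned}
 \ind g&=\ind f-1,&(g_\downarrow,-g_\uparrow)&=\bigl(f_\uparrow/(\lambda-\mu),\,f_\downarrow\bigr)&&\text{if }f(\mu)=0,\\
 \ind g&=\ind f+1,&(g_\downarrow,-g_\uparrow)&=\bigl(-f_\uparrow,\,(\mu-\lambda)f_\downarrow\bigr)&&\text{if }f(\mu)<0.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:local}
Let the left endpoint have index $M$, and let $\mu$ be below the poles of $f$.

(a) Put $v:=\varphi(\cdot,\mu)$. Near $0$, the pair $V-2(\log v)''$, $D_v\varphi/(\mu-\lambda)$ is the potential and the regular solution of an endpoint of index $M-1$.

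(b) Let $u$ be a real solution with $\lambda=\mu$ such that $W(u,\varphi(\cdot,\mu))>0$ and $u\ge C\varphi(\cdot,\mu)$ near $0$ for some $C>0$. Near $0$, the pair $V-2(\log u)''$, $D_u\varphi$ is the potential and the regular solution of an endpoint of index $M+1$.
\end{lemma}
\begin{proof}
First let $f=\infty$. In (a), $D_v\varphi/(\mu-\lambda)=v^{-1}\int_0^xv\varphi\sim p_{\nu+1}$, and Lemma~\ref{lem:bessel} applies. In (b) we scale $u$ so that $W(u,v)=1$, where $v=\varphi(\cdot,\mu)$. The identity $vW(u,\varphi)=\varphi+uW(v,\varphi)$ shows that $W(u,\varphi)\to1$, so $D_u\varphi\sim1/u_\nu$. If $\nu\ge1$, then $1/u_\nu=p_{\nu-1}$ and Lemma~\ref{lem:bessel} applies again. If $\nu<1$, then by \eqref{eq:D} the $(1/u)$-data of $D_u\varphi$ are $(1,0)$. So case (ii) of Definition~\ref{def:index} holds with the zero function as boundary coefficient and $\theta=1/u$.

Now let $f\ne\infty$. By Lemma~\ref{lem:gauge}, we may take as the solution $v$ of Definition~\ref{def:index} a positive multiple of $\varphi(\cdot,\mu)$ in (a), and of $u$ in (b). Then $f(\mu)=0$ in (a) and $f(\mu)<0$ in (b). If $f\equiv0$, we are in (a) and $\theta=v$. The new potential is then in $\Be_\nu$, and $v^{-1}\int_0^xv\varphi\sim u_\nu\int_0^xu_\nu^{-2}=p_\nu$, as required.

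Suppose $f\not\equiv0$. By \eqref{eq:D}, if $y$ has $v$-data $(G,H)$, then $D_vy$ has $(1/v)$-data $(H,(\mu-\lambda)G)$. By \eqref{eq:Theta}, the new solution therefore has $(1/v)$-data $(g_\downarrow,-g_\uparrow)$. The parity of the index changes, so $1/v$ has the required asymptotics. Let $\theta_1$ be the function $\theta$ built from $1/v$ and $g$. If $\ind f$ is odd, then $g(\infty)=-1/h_0$ and $\theta_1=\theta/(h_0v)$. If $\ind f$ is even, then $h<0$, $g(\lambda)/\lambda\to-1/h$ and $\theta_1=-\theta/(hv)$. In both cases
$$
 V-2(\log v)''-2(\log\theta_1)''=V-2(\log\theta)''\in\Be_\nu.\qedhere
$$
\end{proof}

\subsection{Direct transformation between problems}

For $P=(V,\varphi,\psi)$ put $v:=\varphi(\cdot,\lambda_0)$ and
$$
 \widehat{\mathbf T}P:=\Bigl(V-2(\log v)'',\ \frac{D_v\varphi}{\lambda_0-\lambda},\ \frac{D_v\psi}{\lambda-\lambda_0}\Bigr).
$$

\begin{theorem}\label{thm:down}
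If $P\in\Pb(M,N)$, then $\widehat{\mathbf T}P\in\Pb(M-1,N-1)$. The problem $P$ has infinitely many eigenvalues $\lambda_0<\lambda_1<\dots$, and $(-1)^n\beta_n>0$. The data of $\widehat{\mathbf T}P$ are
$$
 \widehat\chi=\frac{\chi}{\lambda_0-\lambda},\qquad\widehat\lambda_n=\lambda_{n+1},\qquad\widehat\beta_n=-\beta_{n+1},\qquad\widehat\gamma_n=\frac{\gamma_{n+1}}{\lambda_{n+1}-\lambda_0}.
$$
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:pos}, we can apply Lemma~\ref{lem:local}(a) at both endpoints; the reflection changes the sign of $D_v$. The formulas follow from \eqref{eq:D} and \eqref{eq:cbg}. Each of the problems $\widehat{\mathbf T}^nP$ has a smallest eigenvalue, at which $\psi/\varphi>0$. This gives the remaining claims.
\end{proof}

\subsection{Inverse transformation between problems}

For $\mu<\lambda_0$ and $b>0$ put $u:=b\varphi(\cdot,\mu)+\psi(\cdot,\mu)$ and
$$
 \widetilde{\mathbf T}(\mu,b,P):=\bigl(V-2(\log u)'',\ D_u\varphi,\ -D_u\psi\bigr).
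$$

\begin{theorem}\label{thm:up}
If $P\in\Pb(M,N)$, then $\widetilde P:=\widetilde{\mathbf T}(\mu,b,P)\in\Pb(M+1,N+1)$. Moreover,
$$
 \widetilde\lambda_0=\mu,\qquad\widetilde\beta_0=b,\qquad\widetilde\gamma_0=-\chi(\mu)/b,\qquad\widehat{\mathbf T}\widetilde P=P.
$$
\end{theorem}
\begin{proof}
At $\lambda=\mu$ we have $W(u,\varphi)=-\chi(\mu)>0$ and $-W(u,\psi)=-b\chi(\mu)>0$. So Lemma~\ref{lem:local}(b) applies at both endpoints, and $\widetilde\psi(\cdot,\mu)=b\widetilde\varphi(\cdot,\mu)=-b\chi(\mu)/u$. By \eqref{eq:D}, $\widetilde\chi=(\mu-\lambda)\chi$. The claims now follow from \eqref{eq:cbg} and \eqref{eq:D}.
\end{proof}

\section{Perturbations of the P\"oschl--Teller problem}\label{sec:PT}

Throughout this section $M,N\le-3/2$. We put $\nu:=-M-1/2\ge1$, $k_n:=n-L\ge3/2$ and
$$
 V^\circ:=\frac{M(M+1)}{4\sin^2(x/2)}+\frac{N(N+1)}{4\cos^2(x/2)}.
$$
The class $\Pb(M,N)$ consists of the problems with $V=V^\circ+q$, $q\in\So_2^{s-1}(0,\pi)$. A circle marks objects belonging to $q=0$.

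\subsection{Variation of constants}

Let $e,g$ be solutions of \eqref{eq:SL} on $(0,x_0]$ for a locally summable potential $V_0$, with $W(e,g)=1$. Let $k\ge1$ and $\omega:=\min\{1,kx\}$. Suppose that, for a positive nondecreasing function $E$,
\begin{equation}\label{eq:E}
 |e|+\omega|e'|/k\le C_0\,\omega^{1/2}E,\qquad k|g|+\omega|g'|\le C_0\,\omega^{1/2}/E.
\end{equation}
For complex $r\in\Le_1$ and $\sigma\in\Le_2$ write $\langle z\rangle:=\sigma z'+(\sigma^2-r)z$ and
$$
 R_0:=\langle eg\rangle,\qquad R_1:=-\langle e^2\rangle/k,\qquad R_2:=k\langle g^2\rangle.
$$
By \eqref{eq:E}, with $C$ depending only on $C_0$,
$$
 |R_0|+E^{-2}|R_1|+E^2|R_2|\le p:=C\bigl(|\sigma|+(|\sigma|^2+|r|)/k\bigr).
$$

\begin{lemma}\label{lem:volt}
For the potential $V_0+r+\sigma'$ and the same $\lambda$ there is a solution $y$ with
$$
 y=ae+kbg,\qquad y'-\sigma y=ae'+kbg',
$$
where $a,b$ are analytic in $(r,\sigma)$ and $\eta:=|a-1|+E^{-2}|b|\le\exp(\int_0^xp)-1$. Moreover, with $\eta_1:=|\int_0^xR_0|+E^{-2}|\int_0^xR_1|$,
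\begin{equation}\label{eq:second}
 \Bigl|a-1-\int_0^xR_0\Bigr|+E^{-2}\Bigl|b-\int_0^xR_1\Bigr|\le\exp\Bigl(\int_0^xp\Bigr)\int_0^xp\,\eta_1.
\end{equation}
\end{lemma}
\begin{proof}
The substitution turns the equation into $a'=R_0a+R_2b$, $b'=R_1a-R_0b$. We solve
$$
 a=1+\int_0^x(R_0a+R_2b),\qquad b=\int_0^x(R_1a-R_0b)
$$
by iteration. Since $E$ is nondecreasing, the $j$-th term is at most $(\int_0^xp)^j/j!$ in the norm $|a|+E^{-2}|b|$. This gives the first claims. The left side of \eqref{eq:second} is at most $U:=\int_0^xp\eta$, and $\eta\le\eta_1+U$. Hence $U'\le p\eta_1+pU$, and \eqref{eq:second} follows.
\end{proof}

Write $\lambda=-\kappa^2$ with $\re\kappa\ge0$, and let $|\kappa|\ge1$. For $V_0=M(M+1)/x^2$, the standard bounds for Bessel functions \cite[\S\S10.30, 10.40]{NIST} show that
$$
 e=\sqrt{\kappa x}\,I_\nu(\kappa x),\qquad g=-\kappa^{-1}\sqrt{\kappa x}\,K_\nu(\kappa x)
$$
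satisfy \eqref{eq:E} with $k=|\kappa|$ and $E=\omega^\nu\exp(x\re\kappa)$. Lemma~\ref{lem:volt} with $r=0$ and $\sigma'=V-V_0$ gives a solution $y\sim e$, so $\varphi=\sqrt{\pi/2}\,\kappa^My$. Hence, for each fixed $x\in(0,\pi)$,
\begin{equation}\label{eq:growth}
 |\varphi|+\frac{|\varphi^{[1]}|}{|\kappa|}\le C|\kappa|^M\exp(x\re\kappa),\qquad
 |\psi|+\frac{|\psi^{[1]}|}{|\kappa|}\le C|\kappa|^N\exp((\pi-x)\re\kappa).
\end{equation}
In particular, $\chi$ has order at most $1/2$.

\subsection{The unperturbed problem}

The function $v=\sin^{-M}(x/2)\cos^{-N}(x/2)$ is an eigenfunction for $V^\circ$ with eigenvalue $L^2$. It is positive, so by orthogonality this eigenvalue is the smallest. We have $\varphi^\circ(\cdot,L^2)=\sqrt\pi\,v/\Gamma(1/2-M)$ and $\psi^\circ(\cdot,L^2)=\sqrt\pi\,v/\Gamma(1/2-N)$. A beta integral gives $\beta_0^\circ\gamma_0^\circ=\pi/\Gamma(1-2L)$. Also, $V^\circ-2(\log v)''$ is the potential $V^\circ$ for the indices $M-1,N-1$. So Theorem~\ref{thm:down}, Hadamard's theorem and \eqref{eq:cbg} yield
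$$
 \lambda_n^\circ=k_n^2,\qquad\beta_n^\circ=(-1)^n\frac{\Gamma(n+1/2-M)}{\Gamma(n+1/2-N)},\qquad\chi^\circ(k^2)=\frac{-\pi}{\Gamma(k-L)\Gamma(-k-L)},
$$
and $\beta_n^\circ\gamma_n^\circ=(-1)^n\pi\,n!/(2k_n\Gamma(n-2L))$. By Stirling's formula,
\begin{equation}\label{eq:ref}
 \beta_n^\circ=(-1)^nk_n^{N-M}\bigl(1+O(n^{-2})\bigr),\qquad\gamma_n^\circ=\frac\pi2k_n^{2M}\bigl(1+O(n^{-2})\bigr).
\end{equation}
Stirling's formula and the reflection formula also show that $\chi=\chi^\circ$ satisfies
\begin{equation}\label{eq:lower}
 |\chi(-\kappa^2)|\ge C^{-1}|\kappa|^{M+N+1}\exp(\pi\re\kappa)\quad\text{for }|\kappa|=n-L+\tfrac12,\ n\text{ large}.
\end{equation}

Put $e_n:=\varphi^\circ(\cdot,k_n^2)/\sqrt{\gamma_n^\circ}$ and $\epsilon_n(x):=(1+k_n\min\{x,\pi-x\})^{-1}$. Recall that $\{z_n\}$ is a \emph{Bessel system} if $\sum_n|\int_0^\pi uz_n|^2\le C\|u\|^2$ for all $u\in\Le_2$. In that case $\|\sum x_nz_n\|^2\le C\sum|x_n|^2$. By Hilbert's inequality, $\{\epsilon_n\}$ is a Bessel system.

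\begin{lemma}\label{lem:products}
There are real solutions $g_n$ for $V^\circ$ and $\lambda=k_n^2$, with $W(e_n,g_n)=1$, such that the following holds.

(a) The bounds \eqref{eq:E} hold on $(0,\pi/2]$ with $k=k_n$, $E=\omega^\nu$ and $C_0$ independent of $n$. The reflected bounds, with $-N-1/2$ in place of $\nu$, hold on $[\pi/2,\pi)$.

(b) The sequences $e_n^2-1/\pi$, $k_ne_ng_n$, $(e_n^2)'/k_n$ and $(e_ng_n)'$ are Bessel systems, and $k_n\int_0^\pi e_ng_n=O(k_n^{-3/4})$.

(c) For all $m,n$, with integrals over $(0,\pi)$,
$$
 \int e_m^2(e_n^2)'=\int e_mg_m(e_ng_n)'=0,\qquad2\int e_m^2(e_ng_n)'=-2\int e_mg_m(e_n^2)'=\delta_{mn}.
$$
\end{lemma}
\begin{proof}
Write $k=k_n$. In the variable $t=kx\le1$ the equation reads
$$
 y_{tt}=\bigl((\nu^2-1/4)t^{-2}+O(1)\bigr)y,
$$
uniformly in $n$. Apply Lemma~\ref{lem:volt} in this variable, with $e=t^{1/2+\nu}$ and $g=-t^{1/2-\nu}/(2\nu)$. On a small fixed interval $(0,t_0]$ we get a solution $y_1=t^{1/2+\nu}(1+O(t))>0$ with derivative $O(t^{\nu-1/2})$. The second solution $y_1\int_t^{t_0}y_1^{-2}$ is $O(t^{1/2-\nu})$, with derivative $O(t^{-1/2-\nu})$. The eigenfunction $e_n$ is a multiple of $y_1$. The same applies near $\pi$.

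For a real solution $y$, the function $Z:=(y-iy'/k)\exp(-ikx)$ satisfies $|Z'|\le|V^\circ||Z|/k$. Hence $Z(x)=Z(\pi/2)(1+O(\epsilon_n))$ for $t_0/k\le x\le\pi-t_0/k$. For $y=e_n$ write $Z(\pi/2)=A\exp(i\phi)$ with $A>0$. Define $g_n$ by $Z(\pi/2)=-i\exp(i\phi)/(kA)$. Then $W(e_n,g_n)=1$, and in this range, up to errors $O(\epsilon_n)$,
$$
 \frac{e_n}A\approx\cos(kx+\phi)\approx Ag_n',\qquad-\frac{e_n'}{kA}\approx\sin(kx+\phi)\approx kAg_n.
$$
Matching with the two solutions above at $t=t_0$, we obtain (a) for $e_n/A$ and $Ag_n$. Since $\int e_n^2=1$ and $\int\epsilon_n=O(k^{-3/4})$, we have $A^2=2/\pi+O(k^{-3/4})$. This proves (a).

By (a), the four functions in (b) are uniformly bounded. So on all of $(0,\pi)$ each has the form
$$
 \re\bigl(C_n\exp(2ik_nx)\bigr)+O\bigl(\epsilon_n(x)+k_n^{-3/4}\bigr)
$$
with bounded $C_n$. The exponentials are orthogonal on $(0,\pi)$, and (b) follows.

Let $y\in\{e_m,g_m\}$ and $z\in\{e_n,g_n\}$. The products $e_my$ and $e_nz$ vanish at both ends, so
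$$
 2\int e_my\,(e_nz)'=\int W(e_my,e_nz)=\int\bigl(yz\,W(e_m,e_n)+e_me_nW(y,z)\bigr).
$$
For $m=n$ this equals $W(y,z)$. For $m\ne n$ the integrand is the derivative of $W(e_m,e_n)W(y,z)/(k_m^2-k_n^2)$. Near $0$ this product is $O(x^{2\nu+2})\,O(x^{-2\nu})$, and it vanishes at $\pi$ in the same way. This proves (c).
\end{proof}

\subsection{High eigenvalues}

Let $q=r+\sigma'$ with complex $r,\sigma\in\Le_2(0,\pi)$. Put
$$
 q(z):=\int_0^\pi(rz-\sigma z'),\qquad\tau_n:=\|\sigma\|+\|r\|/k_n.
$$
For $x<\pi/2$, with $E$ as in Lemma~\ref{lem:products}(a), put
$$
 S_n(x):=\Bigl|\int_0^x\sigma(e_ng_n)'\Bigr|+\frac1{k_nE^2(x)}\Bigl|\int_0^x\sigma(e_n^2)'\Bigr|,
$$
and define $S_n$ for $x>\pi/2$ by reflection. Then $\sum_nS_n^2(x)\le C\|\sigma\|^2$ uniformly in $x$. Indeed, the terms with $k_nx\ge1$ are covered by Lemma~\ref{lem:products}(b), and the others are at most $C\int_0^x|\sigma|\le C\int_0^\pi|\sigma|\epsilon_n$. Therefore
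$$
 t_n:=\|S_n\|+S_n(\pi/2-0)+S_n(\pi/2+0)+(\|\sigma\|+\|r\|)/k_n
$$
satisfies $t_n\le C\tau_n$ and $\sum t_n^2\le C(\|\sigma\|+\|r\|)^2$.

Let $y_-$ and $y_+$ be the solutions for $V^\circ+q$ and $\lambda=k_n^2+k_n\zeta$ whose ratio to $e_n$ tends to $1$ at $0$ and at $\pi$ respectively. They exist by Lemma~\ref{lem:volt}, applied on each half of the interval with $r-k_n\zeta$ in place of $r$. They are unique, since an independent solution is unbounded at the endpoint. So they do not depend on how $q$ is split.

\begin{lemma}\label{lem:high}
There are $\delta,\delta_1,C>0$, depending only on $M$ and $N$, with the following property. If $\tau_n<\delta$, then $y_-$ and $y_+$ are proportional for exactly one $\zeta=\zeta_n$ in the disc $|\zeta|\le\delta_1$. For this value $y_+=\exp(\xi_n)y_-$, where $\zeta_n,\xi_n$ are analytic in $(r,\sigma)$, $|\zeta_n|+|\xi_n|\le Ct_n$, and
\begin{equation}\label{eq:lin}
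 \bigl|\zeta_n-q(e_n^2)/k_n\bigr|+\bigl|\xi_n-q(e_ng_n)\bigr|\le C(\tau_n+k_n^{-3/4})\,t_n.
\end{equation}
If $r$ and $\sigma$ are real and $q\in\So_2^{s-1}$, then
$$
 \lambda_n=k_n^2+k_n\zeta_n,\qquad\beta_n=\beta_n^\circ\exp\xi_n,\qquad\gamma_n=\gamma_n^\circ(1+O(\tau_n)).
$$
\end{lemma}
\begin{proof}
Let $\tau_n,|\zeta|\le1$. Put $\varrho:=|\zeta|+(\|\sigma\|^2+\|r\|)/k_n$ and $\mathcal E:=(\tau_n+|\zeta|)(t_n+|\zeta|)$. In Lemma~\ref{lem:volt} we have $\eta_1\le S_n+C\varrho$, $S_n\le C\|\sigma\|$, and $p=C|\sigma|+p_1$ with $\int p_1\le C\varrho$. So the right side of \eqref{eq:second} is
$$
 O\bigl(\|\sigma\|\|S_n\|+\|\sigma\|\varrho+\varrho^2\bigr)=O(\mathcal E).
$$
Let $a_\pm,b_\pm$ be the coefficients of $y_\pm$ at $\pi/2$, where $E=1$. Then $a_\pm-1$ and $b_\pm$ are $O(t_n+|\zeta|)$, so their pairwise products are $O(\mathcal E)$. Hence, for small $\tau_n$ and $\zeta$,
\begin{align*}
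 \frac{W(y_-,y_+)}{k_n}=a_-b_+-a_+b_-&=-\int_0^\pi R_1+O(\mathcal E)=\zeta-\frac{q(e_n^2)}{k_n}+O(\mathcal E),\\
 \log\frac{a_+}{a_-}&=-\int_0^\pi R_0+O(\mathcal E)=q(e_ng_n)-\zeta k_n\int_0^\pi e_ng_n+O(\mathcal E).
\end{align*}
Here $|q(e_n^2)|/k_n+|q(e_ng_n)|\le Ct_n$. Choose $\delta_1$ small and then $\delta$ much smaller. By Rouch\'e's theorem, the Wronskian has exactly one zero $\zeta_n$ in the disc. It is simple and interior, hence analytic in $(r,\sigma)$. At this zero $|\zeta_n|\le Ct_n+\frac12|\zeta_n|$, so $\zeta_n=O(t_n)$ and $\mathcal E=O(\tau_nt_n)$. With Lemma~\ref{lem:products}(b), this proves the estimates.

Now let the data be real. Then $\varphi=\sqrt{\gamma_n^\circ}\,y_-$ and $\psi=\beta_n^\circ\sqrt{\gamma_n^\circ}\,y_+$, and $y_\pm=e_n+O(\tau_n)$ on the respective halves. So we only need to check that the eigenvalue found has number $n$. Replace $q$ by $tq$, $0\le t\le1$. By Lemma~\ref{lem:volt}, $\chi$ is continuous in $t$, locally uniformly in $\lambda$, and its zeros are real and simple. They are bounded below uniformly in $t$, because $V^\circ\ge0$ and an eigenfunction satisfies
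$$
 \lambda\|y\|^2=\int_0^\pi\bigl(y'^2+V^\circ y^2+try^2-2t\sigma yy'\bigr)\ge-C\|y\|^2.
$$
So the $n$-th eigenvalue is continuous in $t$. It starts at $\zeta=0$ and never meets the circle $|\zeta|=\delta_1$.
\end{proof}

For $0\le t\le1$ let $\mathcal H^t$ be the space of complex functions $\sigma=\sum_{m\ne0}\sigma_m\exp(2imx)$ with $\|\sigma\|_t^2:=\sum|m|^{2t}|\sigma_m|^2<\infty$. Because $s\ne1/2$, the real elements of $\So_2^{s-1}(0,\pi)$ are exactly the distributions $c+\sigma'$ with $c\in\mathbb R$ and real $\sigma\in\mathcal H^s$. Let $\mathcal Y^t$ be the space of sequences $X=(\zeta_n,\xi_n)_{n\ge n_0}$ with $\|X\|_t^2:=\sum k_n^{2t}(|\zeta_n|^2+|\xi_n|^2)<\infty$. The next lemma is a simple case of nonlinear complex interpolation (cf.\ \cite{B84}).

\begin{lemma}\label{lem:interp}
Let $\Phi(\sigma)$ be a sequence whose entries are analytic on a neighbourhood of the ball $\|\sigma\|_0\le\varepsilon$. If $\|\sigma\|_t\le\varepsilon$ implies $\|\Phi(\sigma)\|_t\le B$ for $t=0$ and $t=1$, then it does so for $t=s$.
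\end{lemma}
\begin{proof}
Let $\|\sigma\|_s\le\varepsilon$ and $\sigma^z:=\sum|m|^{s-z}\sigma_m\exp(2imx)$, $0\le\re z\le1$. Then $\|\sigma^z\|_0\le\|\sigma^z\|_{\re z}\le\varepsilon$. Apply the three lines theorem to $\sum_nk_n^z\,\Phi_n(\sigma^z)\cdot U_n$, where $U$ is an arbitrary finitely supported sequence with $\|U\|_0=1$.
\end{proof}

\begin{lemma}\label{lem:base}
Consider the equalities
\begin{equation}\label{eq:coord}
 \lambda_n=k_n^2+c+k_n\zeta_n,\qquad\beta_n=\beta_n^\circ\exp\xi_n,
\end{equation}
where $c\in\mathbb R$ and $\zeta_n,\xi_n$ are real sequences of class $\ell_2(n^{-s})$.

(a) The data of every problem in $\Pb(M,N)$ have this form.

(b) Any such sequences with $\lambda_0<\lambda_1<\dots$ are the data of a problem in $\Pb(M,N)$.
\end{lemma}
\begin{proof}
Adding a constant to $V$ shifts the eigenvalues and preserves $\beta_n$, so we may take $c=0$. Let $0<\varepsilon\le\min\{1,\delta/4\}$.

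(a) Up to a constant, $q=r+\sigma_*'$, where $r$ is a real trigonometric polynomial with zero mean and $\|\sigma_*\|_s\le\varepsilon$. Take $n_0$ large, and let $\Phi(\sigma):=(\zeta_n,\xi_n)_{n\ge n_0}$ be given by Lemma~\ref{lem:high} for the perturbation $r+\sigma'$. The bound $|\zeta_n|+|\xi_n|\le Ct_n$ shows that $\Phi$ is bounded in $\mathcal Y^0$ for $\|\sigma\|_0\le\varepsilon$. For $\|\sigma\|_1\le\varepsilon$ we use the other splitting, in which all of $q_1:=r+\sigma'$ is the $\Le_2$ part. Then $\tau_n=t_n=\|q_1\|/k_n$, and \eqref{eq:lin} gives
$$
 k_n\zeta_n=\int_0^\pi q_1\,(e_n^2-1/\pi)+O(k_n^{-3/4}),\qquad k_n\xi_n=\int_0^\pi q_1k_ne_ng_n+O(k_n^{-3/4}).
$$
By Lemma~\ref{lem:products}(b), $\Phi$ is bounded in $\mathcal Y^1$ on this ball. Lemma~\ref{lem:interp} gives $\Phi(\sigma_*)\in\mathcal Y^s$.

(b) Now take $r=0$. Write $\Phi=\mathcal L+\Psi$, where $\mathcal L\sigma:=(\sigma'(e_n^2)/k_n,\ \sigma'(e_ng_n))_{n\ge n_0}$. Apply \eqref{eq:lin} with the same two splittings. For $t=0,1$ we get
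$$
 \|\Psi(\sigma)\|_t\le C(\varepsilon+n_0^{-1/4})\,\varepsilon\qquad\text{whenever }\|\sigma\|_t\le\varepsilon,
$$
with $C$ independent of $\varepsilon$ and $n_0$. By Lemma~\ref{lem:interp} this also holds for $t=s$. By Cauchy's estimate, $\Psi$ is Lipschitz on the ball $\|\sigma\|_s\le\varepsilon/2$ with constant $2C(\varepsilon+n_0^{-1/4})$. Also $\Psi(0)=0$, and $\Psi(\sigma)$ is real for real $\sigma$.

Define
$$
 \mathcal RX:=2\sum_{n\ge n_0}\bigl(\zeta_nk_ne_ng_n-\xi_ne_n^2\bigr),
$$
where the mean value is subtracted from each term. By Lemma~\ref{lem:products}(b), $\mathcal R$ is bounded from $\mathcal Y^0$ to $\mathcal H^0$. Since $e_ng_n$ and $e_n^2$ vanish at both ends, the same lemma shows that it is bounded from $\mathcal Y^1$ to $\mathcal H^1$. By interpolation, $\|\mathcal RX\|_s\le C_1\|X\|_s$, with $C_1$ independent of $n_0$. By Lemma~\ref{lem:products}(c), $\mathcal L\mathcal RX=X$.

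Let $X_*$ be the prescribed sequence, restricted to $n\ge n_0$. Choose $\varepsilon$ small and then $n_0$ large, so that $2CC_1(\varepsilon+n_0^{-1/4})\le1/2$ and $\|X_*\|_s\le\varepsilon/(4C_1)$. Then $X\mapsto X_*-\Psi(\mathcal RX)$ is a contraction of the real ball of radius $\varepsilon/(2C_1)$ in $\mathcal Y^s$. Its fixed point satisfies $\Phi(\mathcal RX)=X_*$. So the problem with $q=(\mathcal RX)'$ has the prescribed $\lambda_n$ and $\beta_n$ for all $n\ge n_0$.

Apply $\widehat{\mathbf T}$ to this problem $n_0$ times. Then apply $\widetilde{\mathbf T}(\lambda_j,|\beta_j|,\cdot)$ with the prescribed values, for $j=n_0-1,\dots,0$. By Theorems~\ref{thm:down} and~\ref{thm:up}, the result lies in $\Pb(M,N)$ and has the prescribed data for all $n$.
\end{proof}

\subsection{The characteristic function}

It remains to pass from $\beta_n$ to $\gamma_n$.

\begin{lemma}\label{lem:prod}
Let $\lambda_n$ be strictly increasing and as in \eqref{eq:coord}. Then
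$$
 \Pi_n:=\prod_{m\ne n}\frac{\lambda_m-\lambda_n}{k_m^2-k_n^2}=1+\ell_2(n^{-s}),\qquad\Pi_n>0.
$$
If the $\lambda_n$ are the eigenvalues of a problem in $\Pb(M,N)$, then \eqref{eq:lower} holds and
\begin{equation}\label{eq:prod}
 \chi(\lambda)=\chi^\circ(\lambda)\prod_{m\ge0}\frac{\lambda_m-\lambda}{k_m^2-\lambda},\qquad\beta_n\gamma_n=\beta_n^\circ\gamma_n^\circ\Pi_n.
\end{equation}
\end{lemma}
\begin{proof}
The factors of $\Pi_n$ are positive and equal $1+u_{mn}$, where
$$
 u_{mn}=\frac{\zeta_m}2\Bigl(\frac1{m-n}+\frac1{k_m+k_n}\Bigr)-\frac{\zeta_n}2\Bigl(\frac1{m-n}-\frac1{k_m+k_n}\Bigr).
$$
The sum of the second bracket over $m\ne n$ is bounded in $n$. By Hilbert's inequalities, both brackets define bounded matrices on $\ell_2$. The second is the first multiplied by $k_n/k_m$, so the first is also bounded on $\ell_2(n^{-1})$, and hence on $\ell_2(n^{-s})$. Thus $\sum_mu_{mn}=\ell_2(n^{-s})$. Next, $|u_{mn}|\le(|\zeta_m|+|\zeta_n|)/|m-n|$ and $k_n\le2k_m|m-n|$, so
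$$
 k_n^s\sum_{m\ne n}u_{mn}^2\le Ck_n^s\zeta_n^2+C\sum_{m\ne n}\frac{k_m^s\zeta_m^2}{|m-n|}.
$$
The last sum is the convolution of an $\ell_1$ and an $\ell_2$ sequence. So $\sum_mu_{mn}^2=\ell_2(n^{-s})$, and taking logarithms proves the first claim.

By Hadamard's theorem and \eqref{eq:cbg}, both formulas \eqref{eq:prod} hold up to the same constant factor. We have $\Pi_n\to1$ and $\beta_n/\beta_n^\circ\to1$. Also $\gamma_n/\gamma_n^\circ\to1$ by Lemma~\ref{lem:high}, since $q$ can be split with $\|\sigma\|$ arbitrarily small. So the factor is $1$. Finally, write $\lambda_m=k_m^2+k_mz_m$ with $z\in\ell_2$. On the circle $|\lambda|=(k_n+1/2)^2$, the $m$-th factor in \eqref{eq:prod} differs from $1$ by at most $|z_m|/|m-n-1/2|$. The sum of these numbers tends to $0$ as $n\to\infty$, so \eqref{eq:lower} passes from $\chi^\circ$ to $\chi$.
\end{proof}

\section{Applications}\label{sec:app}

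From now on $M$ and $N$ are arbitrary real numbers.

\subsection{Asymptotics of the spectral data}

\begin{theorem}\label{thm:asym}
The spectral data of every problem in $\Pb(M,N)$ satisfy \eqref{eq:order} and \eqref{eq:asym}, and
\begin{equation}\label{eq:beta}
 \beta_n=(-1)^n(n-L)^{N-M}\bigl(1+\ell_2(n^{-s})\bigr).
\end{equation}
The estimates \eqref{eq:growth} and \eqref{eq:lower} hold. The function $\chi$ is determined by $M$, $N$ and the eigenvalues.
\end{theorem}
\begin{proof}
The first formula of \eqref{eq:asym} is equivalent to the first formula of \eqref{eq:coord}, with $2c$ in place of $c$. So for $M,N\le-3/2$ all the claims follow from \eqref{eq:growth}, \eqref{eq:ref} and Lemmas~\ref{lem:base}(a) and~\ref{lem:prod}.

It now suffices to pass from $\widehat{\mathbf T}P$ to $P$. We use Theorem~\ref{thm:down}. The shift of the numbering matches the change of $L$ by one, and
\begin{equation}\label{eq:factor}
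 \lambda_n-\lambda_0=(n-L)^2\bigl(1+\ell_2(n^{-s})\bigr).
\end{equation}
This gives the asymptotics. The claims about $\chi$ follow from $\chi=(\lambda_0-\lambda)\widehat\chi$. Finally, \eqref{eq:growth} follows from $\varphi=D_{1/v}\widehat\varphi$ and $D_v\varphi=(\lambda_0-\lambda)\widehat\varphi$, and their analogues for $\psi$. Here we use that $D_vy-y^{[1]}$ is $y$ times a continuous function of $x$, and likewise for $D_{1/v}$.
\end{proof}

\subsection{Inverse problem by spectral data}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $M,N\in\mathbb R$ and $s\in[0,1]\setminus\{1/2\}$. Real sequences $\{\lambda_n\}_{n\ge0}$ and $\{\gamma_n\}_{n\ge0}$ are the eigenvalues and norming constants of a problem in $\Pb(M,N)$ if and only if they satisfy \eqref{eq:order} and \eqref{eq:asym} for some real $c$. This problem is unique.
\end{theorem}
\begin{proof}
Necessity is part of Theorem~\ref{thm:asym}.

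For existence, first let $M,N\le-3/2$. Put $\beta_n:=\beta_n^\circ\gamma_n^\circ\Pi_n/\gamma_n$. By \eqref{eq:ref} and Lemma~\ref{lem:prod}, the pair $\lambda_n,\beta_n$ has the form \eqref{eq:coord}. Lemma~\ref{lem:base}(b) gives a problem with these data, and by \eqref{eq:prod} its norming constants are $\gamma_n$.

Next suppose that existence holds for the indices $M-1,N-1$. By \eqref{eq:factor}, the sequences $\lambda_{n+1}$ and $\gamma_{n+1}/(\lambda_{n+1}-\lambda_0)$ satisfy \eqref{eq:order} and \eqref{eq:asym} for these indices. So they are the data of a problem $\widehat P$. By Theorems~\ref{thm:down} and~\ref{thm:up}, the problem $\widetilde{\mathbf T}(\lambda_0,-\widehat\chi(\lambda_0)/\gamma_0,\widehat P)$ has the required data. Induction gives existence for all $M,N$.

Finally, let two problems in $\Pb(M,N)$ have the same data. By Theorem~\ref{thm:asym} and \eqref{eq:cbg}, they have the same $\chi$ and the same $\beta_n$. For fixed $x$, the function $(\varphi\widetilde\psi-\widetilde\varphi\psi)/\chi$ is therefore entire. By \eqref{eq:growth} and \eqref{eq:lower} it is $O(1/|\kappa|)$ on a sequence of expanding circles, so it vanishes. Thus $\psi/\varphi=\widetilde\psi/\widetilde\varphi$ for $\lambda<\lambda_0$. Differentiating in $x$ gives $\chi/\varphi^2=\chi/\widetilde\varphi^2$. By positivity and analyticity $\varphi=\widetilde\varphi$, and hence $\psi=\widetilde\psi$ and $V=\widetilde V$.
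\end{proof}

\begin{remark}
Take $s=1$, $N=-1$ and $M=-\ell-1$ with any real $\ell\ge-1/2$. Then the theorem describes the Dirichlet spectral data of the potentials $\ell(\ell+1)/x^2+q$, $q\in\Le_2(0,\pi)$. They are exactly the sequences \eqref{eq:order} with
$$
 \sqrt{\lambda_n}=n+1+\frac\ell2+\frac cn+\ell_2(n^{-1}),\qquad\gamma_n=\frac\pi2\Bigl(n+1+\frac\ell2\Bigr)^{-2\ell-2}\bigl(1+\ell_2(n^{-1})\bigr).
$$
\end{remark}

\begin{remark}
We do not treat $s=1/2$, where membership in $\mathcal H^s$ couples the two endpoints. Nor do we treat $s>1$, or the scales based on $\Le_p$ with $p\ne2$, which are studied for integer $\ell$ in \cite{AHM07}.
\end{remark}

\subsection{Symmetric problems}

A problem is \emph{symmetric} if $\psi(x,\lambda)=\varphi(\pi-x,\lambda)$. For integer $M$ and $s=1$ the next theorem is in \cite{G17}, \cite{G23}.

\begin{theorem}
Let $M\in\mathbb R$. Every strictly increasing real sequence with $\sqrt{\lambda_n}=n-M+c/n+\ell_2(n^{-s})$ is the spectrum of exactly one symmetric problem in $\Pb(M,M)$.
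\end{theorem}
\begin{proof}
Reflection preserves $\chi$ and replaces $\beta_n$ by $1/\beta_n$. By \eqref{eq:cbg} and the uniqueness in Theorem~\ref{thm:main}, a problem is symmetric if and only if $\beta_n=(-1)^n$, that is, $\gamma_n=|\dot\chi(\lambda_n)|$. Theorem~\ref{thm:main} provides some problem with the given spectrum, and hence the function $\chi$. By \eqref{eq:cbg} and \eqref{eq:beta}, the numbers $|\dot\chi(\lambda_n)|$ satisfy the second formula of \eqref{eq:asym}. A second application of Theorem~\ref{thm:main} completes the proof.
\end{proof}

\subsection{Inverse problem with a known half of the potential}

Hochstadt and Lieberman \cite{HL78} showed that the spectrum and half of the potential determine a regular problem. In \cite[Theorem 4.10]{G17} this was extended to the case $\ind f\ge\ind F$, and it was asked there whether the inequality is needed.

Call $\widetilde P$ a \emph{companion} of $P\in\Pb(M,N)$ if it has the same spectrum, the same left boundary condition and index, and the same potential on $(0,\pi/2)$. By \eqref{eq:asym}, $\widetilde P\in\Pb(M,N)$.

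\begin{theorem}\label{thm:HL}
The formula $\widetilde\beta_n=\beta_n+Q(\lambda_n)$ is a bijection between the companions of $P$ and the real polynomials $Q$, including $Q=0$, such that
$$
 2\deg Q<N-M-s-\tfrac12,\qquad1+Q(\lambda_n)/\beta_n>0\quad(n\ge0).
$$
In particular, $P$ is its only companion if and only if $N-M\le s+1/2$.
\end{theorem}
\begin{proof}
By \eqref{eq:beta}, the condition on the degree is equivalent to $Q(\lambda_n)/\beta_n=\ell_2(n^{-s})$.

Let $\widetilde P$ be a companion. Then $\widetilde\chi=\chi$, and $\widetilde\varphi=\varphi$ on $(0,\pi/2]$. On this interval $W(\varphi,\widetilde\psi-\psi)=0$, so $\widetilde\psi=\psi+Q(\lambda)\varphi$ with a real entire function $Q=W(\widetilde\psi,\psi)/\chi$. Evaluate the Wronskian at $\pi/2$. By \eqref{eq:growth} and \eqref{eq:lower}, $Q$ is a polynomial. We have $\widetilde\beta_n=\beta_n+Q(\lambda_n)$, and both conditions on $Q$ follow from Theorems~\ref{thm:down} and~\ref{thm:asym}. By Theorem~\ref{thm:main}, $Q$ determines $\widetilde P$.

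Conversely, let $Q$ satisfy the conditions. Theorem~\ref{thm:main} gives a problem $\widetilde P$ with eigenvalues $\lambda_n$ and norming constants $\gamma_n/(1+Q(\lambda_n)/\beta_n)$. Then $\widetilde\chi=\chi$ and $\widetilde\beta_n=\beta_n+Q(\lambda_n)$. For fixed $x\le\pi/2$, the function $\varphi\widetilde\psi-\widetilde\varphi(\psi+Q\varphi)$ vanishes at all $\lambda_n$ and is $O(|\kappa|^{M+N}\exp(\pi\re\kappa))$. By \eqref{eq:lower} it vanishes identically. So $\widetilde\psi/\widetilde\varphi=\psi/\varphi+Q$, and differentiation in $x$ gives $\widetilde\varphi=\varphi$ on $(0,\pi/2]$.

If $N-M>s+1/2$, every sufficiently small constant $Q$ is admissible. Otherwise only $Q=0$ is.
\end{proof}

\begin{remark}
For square summable potentials and integer indices $\ge-1$, uniqueness holds precisely when $\ind F\le\ind f+1$. So the hypothesis in \cite{G17} cannot be removed. For a Bessel singularity at $0$ and a Dirichlet or Robin condition at the other end, Xu, Yang, Bondarenko and Xia \cite{XYBX26} found the least number of norming constants that must be added to ensure uniqueness, for $\Le_p$ potentials. For $p=2$ their number equals the number of coefficients of $Q$ in Theorem~\ref{thm:HL} with $s=1$.
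\end{remark}

\end{document}
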